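# A short proof of Statnik's theorem on singular loci of sparse resultants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statnik proved that the singular locus of the sparse resultant of two univariate polynomials has pure codimension 2, and that its generic transversal type is $\mathcal A_1$, apart from explicit exceptions. We give a short self-contained proof. The singular locus is a finite union of explicit irreducible sets, and being a node is an open condition, so it suffices to find one node in each set. For the main set we take a pair of polynomials whose common roots are $0$ and $\infty$.

## 1. Introduction

Let $A,B\subset\mathbb Z$ be finite sets with at least two elements each. Let $\mathbb C^A$ be the space of Laurent polynomials supported on $A$, and put
$$V=\mathbb C^A\times\mathbb C^B,\qquad N=\dim V=|A|+|B|.$$
The *sparse resultant* $R\subset V$ is the closure of the set of pairs $(f,g)$ with a common root in $\mathbb C^*$. Shifting $A$ or $B$ does not change $R$, so we assume
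$$\min A=\min B=0,\qquad m=\max A,\qquad n=\max B .$$
In this normalization, the exceptional conditions of [S] are the following, each understood up to interchanging $A$ and $B$.

1. $A\cup B\subset k\mathbb Z$ for some $k\ge2$.
2. For some $k\ge 3$, we have $B\subset k\mathbb Z$ and $A$ lies in a union of two residue classes modulo $k$.
3. $1\notin A$ and $1\notin B$.
4. $m-1\notin A$ and $n-1\notin B$.
5. $|A|=2$ and $n>2$.
6. $A=B=\{0,k\}$ for some $k\ge 1$.

**Theorem** (Statnik [S, Theorem 1.2]).

(i) *If none of (1)–(5) holds, there is a closed algebraic set $\Sigma\subset V$ of codimension at least $3$ such that, near every point of $\operatorname{Sing}R\setminus\Sigma$, the set $R$ is a union of two smooth hypersurfaces meeting transversally. In particular, its transversal singularity type there is $\mathcal A_1$.*

(ii) *Unless (6) holds, $\operatorname{Sing}R$ is nonempty and all its irreducible components have codimension $2$ in $V$.*

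### Previous proofs

The proof in [S] bounds the dimension of each locus of bad pairs. The hard case is that of three common roots. For this case, triples of points are stratified by the ranks of two generalized Vandermonde matrices [S, §4]. The strata are controlled by a Newton polygon analysis of common factors of minors [S, §5], and by a classification of degenerate Vandermonde matrices at roots of unity [S, §6].

Esterov, Statnik and Voorhaar [ESV] prove a stronger theorem, which also describes the components and their singularity types in the exceptional cases. Their proof again uses degenerations of Vandermonde matrices, together with Whitney stratifications.

In recent work on discriminants, Esterov, Vladimirov and Yuran [EVY, §2] give a shorter treatment of the roots-of-unity step. They control families of degenerate triples by an irreducibility theorem for Schur polynomials.

### What is new

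The new contribution is the proof of (i), which needs no study of families of triples of roots. We cover $\operatorname{Sing}R$ by irreducible sets and test one point in each. For the main set, the test point is an explicit pair such as $(x,x^{n-1})$. This makes the rank stratification, the Newton polygon analysis and Schur polynomials unnecessary. The same test also proves that the two branches are transversal. Of the classification at roots of unity, only the easy Lemma 3 remains.

Three ingredients have precedents, although we prove them here.

- Lemma 1 is classical; compare Busé's appendix to [HS].
- The comparison with dense polynomials in the proof of (ii) follows [S, §3].
- The use of the unit circle in Lemma 3 goes back to [S, Lemma 6.3]. A closely related argument with affine maps appears in [EVY, §2].

Beyond linear algebra, we use only the implicit function theorem and basic dimension theory.

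## 2. The lowest-order term of the resultant

If (1) holds, replacing $x^k$ by $x$ changes neither $R$ nor the validity of (6). **We therefore assume throughout that (1) fails.**

Let $P_k$ be the space of polynomials of degree at most $k$, with $P_k=0$ for $k<0$. We view its elements as binary forms of degree $k$. Roots thus lie in $\mathbb P^1$, and a polynomial of degree $j$ in $P_k$ has a root of multiplicity $k-j$ at $\infty$. Its value at $\infty$ means its coefficient of $x^k$. Divisibility and greatest common divisors refer to forms.

We have $V\subset W:=P_m\times P_n$. For $p=(f,g)\in W$, let $\rho(p)$ be the determinant of the Sylvester map
$$S_p:P_{n-1}\times P_{m-1}\to P_{m+n-1},\qquad (u,v)\mapsto uf+vg .$$
The polynomial $\rho$ is homogeneous of degree $m+n\ge2$.

For $p\ne0$, write $p=(hf_1,hg_1)$ with $h=\gcd(f,g)$. If $f=0$, this means $h=g$, $f_1=0$, $g_1=1$, and symmetrically if $g=0$. Let $x_1,\dots,x_r$ be the roots of $h$, listed with multiplicity, and write $r=r(p)$. Define linear functions of $\dot p=(\dot f,\dot g)\in W$ by
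$$\ell_{x_i}(\dot p)=g_1(x_i)\dot f(x_i)-f_1(x_i)\dot g(x_i).$$

**Lemma 1.** *For $p\neq 0$ there is a constant $c\ne0$ such that*
$$\rho(p+\dot p)=c\,\ell_{x_1}(\dot p)\cdots\ell_{x_r}(\dot p)+O(|\dot p|^{r+1}).$$

*Proof.* The statement concerns all of $W$, so after a change of coordinate on $\mathbb P^1$ we may assume $h(\infty)\ne0$. Since $f_1$ and $g_1$ are coprime,
$$\ker S_p=\{(wg_1,-wf_1):w\in P_{r-1}\}.$$
The image of $S_p$ therefore has codimension $r$, so it consists of all multiples of $h$. Thus both the kernel and the cokernel are identified with $\mathbb C[x]/(h)$.

In suitable bases, $S_p=\operatorname{diag}(0_r,I)$. Hence, up to a nonzero constant and terms of order greater than $r$, $\det(S_p+S_{\dot p})$ is the determinant of the map $\ker S_p\to\operatorname{coker}S_p$ induced by $S_{\dot p}$. This map is multiplication by $g_1\dot f-f_1\dot g$ on $\mathbb C[x]/(h)$. Its eigenvalues are the numbers $\ell_{x_i}(\dot p)$. ∎

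Each $\ell_{x_i}$ is nonzero on $V$. Indeed, $f_1(x_i)$ and $g_1(x_i)$ are not both zero, and no point of $\mathbb P^1$ is a root of all of $\mathbb C^A$, or of all of $\mathbb C^B$. Hence **$\rho|_V$ vanishes to order exactly $r(p)$ at each nonzero $p\in V$.**

The zero set of $\rho|_V$ thus consists of the pairs with a common root in $\mathbb P^1$. This set equals $R$. To see this, note that a pair with common root $0$ is the limit, as $t\to0$, of the pairs $(f-f(t),\,g-g(t))\in V$, which have the common root $t$. The root $\infty$ is handled by the substitution $x\mapsto1/x$.

## 3. The singular locus and the proof of (ii)

Let $D=[s]+[t]$ be an effective divisor of degree 2 on $\mathbb P^1$. Equivalently, $D$ is a nonzero quadratic form up to a scalar, so these divisors form a plane $\mathbb P^2$. Let $K_D\subset V$ be the linear space of pairs in which both polynomials vanish on $D$. By Section 2,
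$$Z:=\{p\in V:\ \rho(p)=0,\ d_p(\rho|_V)=0\}=\bigcup_{D\in\mathbb P^2}K_D .$$

Put $\mu_A=\{\zeta\in\mathbb C^*:\zeta^a=1\text{ for all }a\in A\}$, and define $\mu_B$ likewise. These groups are finite, and $\mu_A\cap\mu_B=\{1\}$ because (1) fails.

**Lemma 2.** *Vanishing on $D$ imposes two independent conditions on $\mathbb C^A$, unless $D$ is $2[0]$, $2[\infty]$, or $[t]+[\zeta t]$ with $t\in\mathbb C^*$ and $1\ne\zeta\in\mu_A$. The same holds for $B$.*

*Proof.* Each point imposes one condition. It therefore suffices to find an element of $\mathbb C^A$ that vanishes at a point of $D$ but not on $D$.

- For $D=[t]+[\infty]$ with $t\in\mathbb C$, take $1$.
- For $D=2[t]$ with $t\in\mathbb C^*$, take $x^m-t^m$.
- For a nonexceptional $D=[s]+[t]$ with distinct $s,t\in\mathbb C$, there is $a\in A$ with $s^a\ne t^a$. Take $x^a-t^a$. ∎

We now group the spaces $K_D$ into irreducible sets.

Locally on $\mathbb P^2$, the space $K_D$ is cut out by four linear equations depending regularly on $D$. They say that the remainders of $f$ and $g$ modulo the quadratic form vanish. So the set $U=\{D:\operatorname{codim}K_D=4\}$ is Zariski open, and the spaces $K_D$ form a vector bundle over it. By Lemma 2, $U$ contains $[0]+[\infty]$. The image of this bundle,
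$$Z_*=\bigcup_{D\in U}K_D ,$$
is irreducible, of dimension at most $2+(N-4)=N-2$.

For $1\ne\zeta\in\mu_A\cup\mu_B$, put
$$Z_\zeta=\bigcup_{t\in\mathbb C^*}K_{[t]+[\zeta t]} .$$
Since $\zeta$ belongs to exactly one of $\mu_A$ and $\mu_B$, the space $K_{[1]+[\zeta]}$ has codimension $3$. The set $Z_\zeta$ is the image of $\mathbb C^*\times K_{[1]+[\zeta]}$ under rescaling of $x$. So it too is irreducible, of dimension at most $N-2$.

Lemma 2 now gives the finite decomposition
$$Z=Z_*\ \cup\ \bigcup_{\zeta}Z_\zeta\ \cup\ K_{2[0]}\ \cup\ K_{2[\infty]}. \tag{$\ast$}$$
The last two spaces also have codimension at least $2$, so $\operatorname{codim}Z\ge2$. A repeated factor of $\rho|_V$ would give a hypersurface contained in $Z$. Thus $\rho|_V$ is a reduced equation of $R$, and
$$\operatorname{Sing}R=Z .$$

**Proof of (ii).** The set $Z$ contains $0$. It remains to show that each component of $Z$ has codimension at most $2$.

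We have $Z=V\cap Y$, where $Y\subset W$ is the image of the map
$$P_2\times P_{m-2}\times P_{n-2}\to W,\qquad(q,u,v)\mapsto(qu,qv).$$
The set $Y$ is irreducible. It is closed, being the locus $\rho=d\rho=0$ in $W$. Since (6) fails, we have $(m,n)\ne(1,1)$, and so $Y\ne\{0\}$.

The source of the map has dimension $m+n+1$. The fibres over nonzero points of $Y$ have dimension $1$, since there are finitely many choices of $q$ up to a scalar. Hence $\dim Y=m+n=\dim W-2$. The subspace $V$ is defined by $\dim W-N$ linear equations, so every component of $V\cap Y$ has dimension at least $N-2$. ∎

## 4. Proof of (i)

Assume that none of (1)–(5) holds. Let $\Sigma\subset Z$ consist of $0$ and the points of $Z$ at which the Hessian of $\rho|_V$ has rank at most $1$. This set is Zariski closed. Call the points of $Z\setminus\Sigma$ *nodes*. By Lemma 1:

> A pair $p\ne0$ is a node if and only if $r(p)=2$ and $\ell_{x_1},\ell_{x_2}$ are linearly independent on $V$.

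In particular, $x_1\ne x_2$ at a node.

### Step 1. Near a node, $R$ has two smooth transversal branches

Let $p=(f,g)$ be a node. By compactness of $\mathbb P^1$, a pair $(F,G)$ near $p$ can have common roots only near $x_1$ or $x_2$. If $x_i=\infty$, work in the coordinate $1/x$.

The point $x_i$ is a simple root of one of the two polynomials, say $f$. By the implicit function theorem, $F$ has a unique root $\xi(F)$ near $x_i$, and it depends holomorphically on $F$. The pairs with a common root near $x_i$ are given by the equation $G(\xi(F))=0$. The differential of this function at $p$ is
$$\dot g(x_i)-\frac{g'(x_i)}{f'(x_i)}\dot f(x_i)=-\frac{\ell_{x_i}(\dot p)}{f_1(x_i)} .$$
The differentials for $i=1,2$ are independent, which proves the claim.

It remains to show that $\operatorname{codim}\Sigma\ge3$. We check this on each set in $(\ast)$. The spaces $K_{2[0]}$ and $K_{2[\infty]}$ have codimension at least $3$, because (3) and (4) fail. Every other set in $(\ast)$ is irreducible of dimension at most $N-2$. If such a set contains a node, its intersection with the closed set $\Sigma$ has dimension at most $N-3$. So **one node in each set suffices.**

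### Step 2. A node in $Z_*$

Any pair with $r(p)=2$ and common roots $0$ and $\infty$ is a node in $Z_*$. Indeed, $[0]+[\infty]\in U$. Moreover, $\ell_0$ involves only the constant coefficients and $\ell_\infty$ only the top coefficients, so these two nonzero functions are independent. We exhibit such a pair.

Suppose that $|A|,|B|\ge3$. Since (3) fails, we may assume $1\in A$. Since (4) fails, at least one of the following pairs lies in $V$:
$$(x,\ x^{n-1}),\qquad\qquad (x+x^{m-1},\ x^b)\quad\text{with } b\in B,\ 0<b<n .$$
Both pairs have exactly the common roots $0$ and $\infty$, each with multiplicity one.

Suppose that exactly one set has two elements, say $A$. Since (5) fails, $B=\{0,1,2\}$, and we take $(0,x)$.

If $|A|=|B|=2$, then $Z_*=\{0\}$ has codimension $4$, and no node is needed.

### Step 3. A node in $Z_\zeta$

By symmetry, assume $1\ne\zeta\in\mu_B$. Then $1\notin B$, so $1\in A$ because (3) fails. Put
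$$L=\{f\in\mathbb C^A:f(1)=f(\zeta)=0\}.$$

**Lemma 3.** *No $\eta\in\mu_B\setminus\{1,\zeta\}$ is a root of every $f\in L$.*

*Proof.* Suppose that $\eta$ is such a root. The group generated by $\zeta$ and $\eta$ is cyclic of some order $k\ge3$, and $B\subset k\mathbb Z$.

Given $a\in A$, choose $\alpha,\beta\in\mathbb C$ with $x^a-\alpha-\beta x\in L$. Then $x^a=\alpha+\beta x$ at the three points $1,\zeta,\eta$ of the unit circle. Taking absolute values, we see that the polynomial
$$(\alpha+\beta x)(\bar\alpha x+\bar\beta)-x$$
has three distinct roots. Its degree is at most $2$, so it is zero. In particular, $\bar\alpha\beta=0$.

Hence either $x^a$ or $x^{a-1}$ is constant on $\{1,\zeta,\eta\}$. This means that $a\equiv0$ or $1\pmod k$. As $a\in A$ was arbitrary, (2) holds, a contradiction. ∎

We now find a pair $(f,g)$ whose only common roots are $1$ and $\zeta$, both being simple roots of $g$.

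If $|A|=2$, then $n\le 2$ because (5) fails. So $B=\{0,2\}$ and $\zeta=-1$, and we take $(0,\,x^2-1)$.

If $|A|\ge3$, then $L\ne0$. By Lemma 3, a general $f\in L$ is nonzero and has no roots in $\mu_B$ other than $1$ and $\zeta$. Fix such an $f$. Apply Lemma 2 for $B$ to $2[1]$, and to $[1]+[y]$ for each of the finitely many roots $y\in\mathbb P^1\setminus\mu_B$ of $f$. It shows that a general $g\in\mathbb C^B$ with $g(1)=0$ has a simple root at $1$ and vanishes at no such $y$. Since $g(\zeta x)=g(x)$, it also has a simple root at $\zeta$.

In both cases, $p=(f,g)$ lies in $Z_\zeta$ and $r(p)=2$. On the subspace $\dot g=0$, the functions $\ell_1$ and $\ell_\zeta$ are nonzero multiples of $\dot f(1)$ and $\dot f(\zeta)$. These are independent because $0,1\in A$. So $p$ is a node, and the theorem is proved. ∎

## 5. Sharpness

The same set-up shows that, when (1) fails, none of the exceptions (2)–(5) can be dropped. This also follows from the classification in [ESV].

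Since $\rho|_V$ is reduced, its Hessian has rank $2$ wherever $R$ is a union of two smooth transversal hypersurfaces. So it suffices to find, in each case, a subset of codimension $2$ in $V$ that is contained in the set $\Sigma$ defined in Section 4.

- Under (3) or (4), take $K_{2[0]}$ or $K_{2[\infty]}$, respectively.
- Under (5), take $\{0\}\times\mathbb C^B$. At its nonzero points, $r=n\ge3$.
- Under (2), take $Z_\zeta$ with $\zeta$ of order $k$. It has dimension $N-2$, since a nonzero pair lies in only finitely many $K_D$. Every $f\in\mathbb C^A$ has the form $F_0(x^k)+x^jF_1(x^k)$ with $0<j<k$. If $f$ vanishes at $t\in\mathbb C^*$ and at $\zeta t$, then $F_0(t^k)=F_1(t^k)=0$. Hence $r\ge k\ge3$ at every nonzero point of $Z_\zeta$.
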